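\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title[Polynomial representation for arbitrary parameters]
{The polynomial representation of the double affine Hecke algebra
of type $(C^\vee_n,C_n)$ for arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all complex values of the six parameters, we decide whether the polynomial
representation of the double affine Hecke algebra of type $(C^\vee_n,C_n)$
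is irreducible, and whether it is $Y$-semisimple.
For $q$ not a root of unity and $t^kq^r=1$, we find the exact condition on the
other four parameters under which the ideals given by the multi-wheel conditions
are the only subrepresentations. In particular, these ideals then form a
composition series. The main tool is a Jantzen filtration, whose sum formula
separates the contributions of simultaneous relations among the parameters.
\end{abstract}

\maketitle

\section{Introduction}

The double affine Hecke algebra (DAHA) of type $(C^\vee_n,C_n)$ was defined by
Sahi \cite{Sa}, following work of Noumi \cite{No}. It depends on six parameters
$q,t,a,b,c,d$ and acts on the ring $P$ of Laurent polynomials in $n$ variables.
For generic parameters $P$ is irreducible, and the commuting operators
$Y_1,\dots,Y_n$ are diagonalized by the non-symmetric Koornwinder polynomials.
The representation is called $Y$-semisimple when these operators are diagonalizable.

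Kasatani \cite{Ka} listed countably many hypersurfaces in the parameter space
outside which both properties persist. He then decided irreducibility and
$Y$-semisimplicity for \emph{exclusive} specializations, that is, at the generic
point of a single hypersurface. On a hypersurface $t^kq^r=1$ with $k\ge2$ he
constructed subrepresentations $I_1\subset\dots\subset I_{\lfloor n/k\rfloor}$
by wheel conditions, and he proved that $I_1$ is irreducible.
(Our $(k,r)$ is his $(k+1,r-1)$.) His theorem does not treat the points where
hypersurfaces meet. It also leaves open whether the higher quotients
$I_{p+1}/I_p$ are irreducible.

For reduced root systems and generic $q$, irreducibility and $Y$-semisimplicity
were settled by Cherednik \cite{Ch}. Etingof \cite{Et} found the reducibility
points of the trigonometric degeneration. His result includes the non-reduced
root system, where the degenerate algebra has three coupling constants.

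Here we allow $q,t,a,b,c,d$ to be any non-zero complex numbers.
Put $\pi=abcd/q$, and consider two conditions:
\begin{align}
&t^kq^r=1 \text{ for some } 2\le k\le n,\ r\ge1,
 \text{ with } t^j\notin q^{\Z} \text{ for } 0<j<k; \label{W}\\
&t^{-j}q^{-m}\in\{qab,\,ac,\,ad,\,bc,\,bd,\,cd\}
 \text{ for some } 0\le j\le n-1,\ m\ge0. \label{B}
\end{align}
Our results are collected in the following theorem.

\begin{thm}\label{main}
Let $n\ge2$ and $q,t,a,b,c,d\in\C^\times$.

(i) $P$ is irreducible if and only if $q$ is not a root of unity and
neither \eqref{W} nor \eqref{B} holds.

(ii) Suppose that $q$ is not a root of unity and that \eqref{W} holds.
Put $N=\lfloor n/k\rfloor$, and let $I_p$ be the ideal given by the $p$-wheel
condition (Definition \ref{wheel}). The chain
\[
0=I_0\subsetneq I_1\subsetneq\dots\subsetneq I_N\subsetneq I_{N+1}=P
\]
contains every subrepresentation of $P$ if and only if \eqref{B} fails.
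In that case all the quotients $I_{p+1}/I_p$ are irreducible, and each $I_{p+1}$
is generated by one non-symmetric Koornwinder polynomial.

(iii) $P$ fails to be $Y$-semisimple if and only if one of the following holds:
\begin{itemize}
\item $t\ne1$ and $t^jq^m=1$ for some $1\le j\le n-1$, $m\ge1$;
\item $t\ne1$ and $\pi t^jq^m=1$ for some $1\le j\le 2n-3$, $m\ge1$;
\item $\pi u^2=1$, $u\ne1$ and $abu\ne1$ for some $u=t^jq^m$ with
$0\le j\le n-1$, $m\ge1$;
\item $\pi qu^2=1$, $acu\ne1$ and $adu\ne1$ for some $u=t^jq^m$ with
$0\le j\le n-1$, $m\ge0$.
\end{itemize}
\end{thm}

For example, let $q>1$ be real. If $t=q^{-1}$ and $a=b=c=d=q^{1/4}$, then $P$ is
irreducible. If $t=q^{-1/2}$ and $a=b=c=d=q^{1/8}$, then $P$ has exactly
$\lfloor n/2\rfloor$ proper non-zero subrepresentations. Both points lie on
several of the hypersurfaces of \cite{Ka}. We do not classify the
subrepresentations when \eqref{B} holds or when $q$ is a root of unity.

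Part (ii) goes beyond \cite{Ka} even for generic $a,b,c,d$. Its analogue for
$GL_n$ is a conjecture of Kasatani \cite{Ka2}, proved by Enomoto \cite{En} for
$k\ne2$ and $\gcd(k,r)=1$, and by Etingof and Stoica \cite{ES} without the
restriction on $k$. We use the rational form of this result as an input.
Invariant ideals in type $(C^\vee_n,C_n)$ were also constructed by Feigin and
Silantyev \cite{FS}. For cyclotomic rational Cherednik algebras, Griffeth
\cite{Gr} described the socle of the polynomial representation, and conjectured
that the submodule structure is governed by the behavior in codimension one.

The proofs of (i) and (ii) rest on a filtration of Jantzen type \cite{Ja}.
(An unpublished construction of such a filtration for DAHA is mentioned in
\cite{Ch}.) The invariant form on $P$ can acquire both zeros and poles under
specialization. We show that the \emph{inverse} form is regular once it is
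normalized at a weight far from the walls. The resulting sum formula has one
non-negative term for each hypersurface through the given point, so these
hypersurfaces can be examined one at a time. On $t^kq^r=1$ we pass to the
rational Cherednik algebra by taking logarithms of the $Y_i$. This idea is due
to Lusztig \cite{Lu}. It was developed in \cite{VV,Su} and applied in \cite{En}.
Our use of zero sets of invariant ideals is in the spirit of \cite{Et,ES}.

Section 2 fixes notation and introduces the bilinear form.
Section 3 proves the sum formula and the reduction to exclusive specializations.
Section 4 examines these specializations and proves Theorem \ref{main}.

\section{Notations and basic properties}

In this section the parameters are indeterminates. We follow the conventions of
\cite[\S2]{Ka}. The facts recalled in \S\S2.1--2.3 go back to \cite{No,Sa,St}.

\subsection{The double affine Hecke algebra}

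Let $\K$ be the field of rational functions over $\C$ in
$q^{1/2},t^{1/2},t_n^{1/2},t_0^{1/2},u_n^{1/2},u_0^{1/2}$.
We write $f\doteq g$ if $f/g$ is, up to sign, a Laurent monomial in these six
variables. Put
\[
a=t_n^{1/2}u_n^{1/2},\quad b=-t_n^{1/2}u_n^{-1/2},\quad
c=q^{1/2}t_0^{1/2}u_0^{1/2},\quad d=-q^{1/2}t_0^{1/2}u_0^{-1/2}.
\]
Exchanging $t_0^{1/2}$ and $u_n^{1/2}$ gives $a^*,b^*,c^*,d^*$. They satisfy
\begin{equation}\label{dual}
\begin{gathered}
a^{*2}=\pi,\qquad a^*b^*=ab,\qquad a^*c^*=ac,\qquad a^*d^*=ad,\\
qa^*/b^*=cd,\qquad qa^*/c^*=bd,\qquad qa^*/d^*=bc.
\end{gathered}
\end{equation}

The affine Weyl group $W=\langle s_0,\dots,s_n\rangle$ acts on
$P_\K=\K[x_1^{\pm1},\dots,x_n^{\pm1}]$. Here $s_0$ replaces $x_1$ by $q/x_1$,
$s_n$ inverts $x_n$, and $s_i$ exchanges $x_i$ and $x_{i+1}$ for $0<i<n$.
Put $t_i=t$ for $0<i<n$, and
\[
\gamma_0=\frac{(1-cx_1^{-1})(1-dx_1^{-1})}{1-qx_1^{-2}},\quad
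\gamma_i=\frac{1-tx_i/x_{i+1}}{1-x_i/x_{i+1}},\quad
\gamma_n=\frac{(1-ax_n)(1-bx_n)}{1-x_n^2}.
\]
The image $\HH$ of the DAHA in the polynomial representation is generated by the
multiplication operators $X_j^{\pm1}=x_j^{\pm1}$ and by
\[
T_i=t_i^{1/2}+t_i^{-1/2}\gamma_i\,(s_i-1)\qquad(0\le i\le n).
\]
Thus a subrepresentation is an ideal stable under all $\gamma_i(s_i-1)$. Put
\[
S=T_1\cdots T_{n-1}T_nT_{n-1}\cdots T_1,\quad
Y_1=ST_0,\quad Y_{i+1}=T_i^{-1}Y_iT_i^{-1},\quad U=X_1^{-1}S^{-1}.
\]
The $Y_j$ commute, and $U-U^{-1}=u_n^{1/2}-u_n^{-1/2}$.
Set $T_0'=U-u_n^{1/2}$ and $T_i'=T_i-t_i^{1/2}$ for $1\le i\le n$.
The elements $T_0',\dots,T_n'$ and $Y_j^{\pm1}$ also generate $\HH$, and this
remains true over the ring of Laurent polynomials in the parameters.

\subsection{The non-symmetric Koornwinder polynomials}

Fix real numbers $\frac12>\eta_1>\dots>\eta_n>0$. For $\lambda\in\Z^n$, let
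$z(\lambda)\in\R^n$ be the decreasing rearrangement of the numbers
$|\lambda_i+\eta_i|$. If $|\lambda_i+\eta_i|=z(\lambda)_l$, put
\[
y(\lambda)_i=q^{\lambda_i}(t^{n-l}a^*)^{\pm1},
\]
with the sign $+$ if $\lambda_i\ge0$ and $-$ otherwise.

The $Y_j$ are triangular in the monomial basis with respect to a partial order
$\prec$. The non-symmetric Koornwinder polynomial
$E_\lambda\in x^\lambda+\sum_{\mu\prec\lambda}\K x^\mu$ satisfies
$Y_jE_\lambda=y(\lambda)_jE_\lambda$, and $E_0=1$.
The relation $\mu\prec\lambda$ implies $\max|\mu_i|\le\max|\lambda_i|$.
Hence the span $P_{\le D}$ of the $x^\mu$ with $\max|\mu_i|\le D$ is stable under
the $Y_j$. We also use the normalized polynomials
\[
\EE_\lambda=E_\lambda/E_\lambda(a^{-1}t^{1-n},\dots,a^{-1}t^{-1},a^{-1}).
\]

\subsection{The intertwiners}

Define $\phi_i=T_i'+C_i(Y)$, where
\begin{gather*}
C_0=u_n^{-1/2}\frac{(1-c^*Y_1)(1-d^*Y_1)}{1-qY_1^2},\qquad
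C_n=t_n^{-1/2}\frac{(1-a^*Y_n^{-1})(1-b^*Y_n^{-1})}{1-Y_n^{-2}},\\
C_i=t^{-1/2}\frac{1-tY_{i+1}/Y_i}{1-Y_{i+1}/Y_i}\qquad(0<i<n).
\end{gather*}
The reflections $s_1,\dots,s_n$ act on $Y=(Y_1,\dots,Y_n)$ and on $\Z^n$ in the
usual way. The reflection $s_0$ acts by $Y_1\mapsto q^{-1}Y_1^{-1}$ and by
$\lambda_1\mapsto-1-\lambda_1$.

The following hyperplanes $H$ in the cone $z_1>\dots>z_n>0$ are called
\emph{walls}. Each carries a factor $\Phi_H$. Here $1\le i<l\le n$,
$0\le j\le n-1$, $m\in\Z$, and $\psi(u)=(1-tu)(1-t^{-1}u)/(1-u)^2$.
\begin{equation}\label{table}
\begin{array}{l|l}
H&\Phi_H\\ \hline
z_i-z_l=m\ \ (m\ge1)&\psi(t^{l-i}q^m)\rule{0pt}{13pt}\\[3pt]
z_i+z_l=m\ \ (m\ge1)&\psi(\pi t^{2n-i-l}q^m)\\[3pt]
z_{n-j}=m\ \ (m\ge1)&
\frac{(1-t^jq^m)(1-\pi t^jq^m)(1-abt^jq^m)(1-cdt^jq^{m-1})}
{(1-\pi t^{2j}q^{2m})^2}\\[7pt]
z_{n-j}=m+\frac12\ \ (m\ge0)&
\frac{(1-act^jq^m)(1-adt^jq^m)(1-bct^jq^m)(1-bdt^jq^m)}
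{(1-\pi t^{2j}q^{2m+1})^2}
\end{array}
\end{equation}
The numerator and denominator of $\Phi_H$ are always taken as written, and
their factors $1-u$ are called the \emph{binomials} of $H$. The walls cut the
cone into alcoves. Each alcove contains exactly one point $z(\lambda)$, and we
denote it by $A_\lambda$.

\begin{prop}[intertwiners]\label{int}
(i) We have $\phi_if(Y)=f(s_iY)\phi_i$ and $\phi_i^2=C_i(Y)C_i(s_iY)$.

(ii) We have $\phi_i\EE_\lambda=C_i(y(\lambda))\EE_{s_i\lambda}$.
Both sides vanish if $s_i\lambda=\lambda$. Otherwise $y(s_i\lambda)=s_iy(\lambda)$.

(iii) The alcoves adjacent to $A_\lambda$ are the $A_\mu$ with
$\mu=s_i\lambda\ne\lambda$. Let $H$ be the common wall. Then
$C_i(y(\lambda))C_i(y(\mu))\doteq\Phi_H$, and this holds separately for
numerators and denominators. If $A_\lambda$ and $A_0$ lie on the same side of
$H$, then $\phi_iE_\lambda\doteq E_\mu$.
\end{prop}

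\begin{proof}
The formulas for $\phi_i$ are \cite[Proposition 2.5, Lemmas 3.5 and 3.6]{Ka}.
We only have to translate them into the language of alcoves.
Up to a signed permutation, $s_i\lambda+\eta$ is obtained from $\lambda+\eta$ by
reflecting $\eta$ in the $i$-th face of the simplex
$\frac12>\eta_1>\dots>\eta_n>0$. This gives the adjacency.
The alcove $A_\lambda$ is on the side of $A_0$ in the following three cases,
which are those where $\phi_iE_\lambda\doteq E_\mu$.
\begin{itemize}
\item $0<i<n$ and $m=\lambda_{i+1}-\lambda_i>0$. The wall is in the second row
of \eqref{table} if $\lambda_i<0\le\lambda_{i+1}$, and in the first row
otherwise. The argument of $\psi$ is $y(\lambda)_{i+1}/y(\lambda)_i$.
\item $i=n$ and $m=-\lambda_n>0$. The wall is in the third row, and
$y(\lambda)_n^{-1}=t^jq^ma^*$.
\item $i=0$ and $m=\lambda_1\ge0$. The wall is in the fourth row, and
$y(\lambda)_1=t^jq^ma^*$.
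\end{itemize}
Substituting these values and using \eqref{dual} gives $\Phi_H$.
\end{proof}

\subsection{The bilinear form}

The next statement is a bilinear version of the norm formulas of \cite{St}.

\begin{prop}[norms]\label{form}
There is a symmetric bilinear form on $P_\K$ for which all $T_i'$ and $Y_j$ are
self-adjoint. The $E_\lambda$ are orthogonal, and
$(E_\lambda,E_\lambda)\doteq\prod_H\Phi_H$, where $H$ runs over the walls
separating $A_\lambda$ from $A_0$.
\end{prop}

\begin{proof}
Let $\tau(f)$ be the coefficient of $E_0$ in $f$. The span of the $E_\lambda$
with $\lambda\ne0$ is stable under $T_1,\dots,T_n$ and $Y_1$, hence also under
$T_0$. So $\tau$ vanishes on the image of $\gamma_i(s_i-1)$ for $0\le i\le n$.
The identity
\[
f\cdot\gamma_i(s_i-1)g-g\cdot\gamma_i(s_i-1)f=\gamma_i(s_i-1)(g\cdot s_if)
\]
shows that all $T_i$ and $X_j$ are self-adjoint for the form $\tau(fg)$.

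Let $T_*$ and $T_{**}$ be the Hecke algebra elements attached to the longest
elements of $\langle s_1,\dots,s_n\rangle$ and $\langle s_2,\dots,s_n\rangle$.
Then $T_*=ST_{**}$ commutes with $T_1,\dots,T_n$, and $T_{**}$ commutes with $S$,
$T_0$ and $X_1$. Put $(f,g)=\tau(f\cdot T_*^{-1}g)$. This form is symmetric, and
$T_1,\dots,T_n$ are self-adjoint for it. The adjoints of $Y_1$ and $U$ are
\[
T_*T_0ST_*^{-1}=ST_0=Y_1,\qquad
T_*S^{-1}X_1^{-1}T_*^{-1}=X_1^{-1}S^{-1}=U.
\]
Hence all $Y_j$, $T_i'$ and $\phi_i$ are self-adjoint. The $y(\lambda)$ are
distinct, so the $E_\lambda$ are orthogonal. Finally $(1,1)\doteq1$, and the norm
formula follows from Proposition \ref{int} along a minimal gallery from $A_0$ to
$A_\lambda$.
\end{proof}

\section{Specialization of parameters}

Fix non-zero complex values $\theta$ of the six generators of $\K$. Every
$(q,t,a,b,c,d)\in(\C^\times)^6$ arises in this way. We write $P=P^\theta$ for the
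specialized representation, and $Z(M)\subset(\C^\times)^n$ for the zero set of
an ideal $M\subset P$.

Put $R=\C[[\hbar]]$ and $K=\C((\hbar))$. Multiply the six values by
$e^{\beta_1\hbar},\dots,e^{\beta_6\hbar}$, where the real numbers $\beta_i$ are
linearly independent over $\mathbb{Q}$. This embeds $\K$ in $K$. We obtain an
$R$-algebra $\HH_R$ acting on $P_R=R[x_1^{\pm1},\dots,x_n^{\pm1}]\subset P_K$,
with $P_R/\hbar P_R=P$. Let $\ord$ be the order in $\hbar$. A binomial in
\eqref{table} has order $1$ if it vanishes at $\theta$, and order $0$ otherwise.

\emph{From here to the end of \S\ref{sec:wheel}, $q$ is not a root of unity at
$\theta$}, unless we say otherwise.

\subsection{Weight spaces and special walls}\label{sec:weights}

Call $\lambda$ and $\mu$ equivalent if $y(\lambda)=y(\mu)$ at $\theta$, and write
$[\lambda]$ for the class of $\lambda$. Equivalence forces $q^{\lambda_i-\mu_i}$
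to lie in a fixed finite set. So there is a constant $G_0$ such that
$|\lambda_i-\mu_i|\le G_0$ for all equivalent pairs, and each class is finite.

The ring $R$ is complete, and the $Y_j$ are triangular on each $P_{\le D}$. Hence
\[
P_R=\bigoplus_BP_{R,B},\qquad P_{R,B}=P_R\cap\bigoplus_{\mu\in B}KE_\mu,
\]
where $B$ runs over the classes. On any finite sum of these summands, the
projections are polynomials in $Y$ over $R$. The projections of the monomials
$x^\mu$ ($\mu\in B$) form an $R$-basis of $P_{R,B}$. This basis is unitriangular
with respect to the $E_\mu$.

The reduction $P_B$ of $P_{R,B}$ is a generalized eigenspace of $Y$. Every
subquotient $M$ of $P$ decomposes accordingly as $\bigoplus M_B$.
If $[\lambda]=\{\lambda\}$, then $E_\lambda\in P_R$, and we denote its reduction
by $E_\lambda$ as well.

A linear map defined on a sum of the $P_{R,B}$ is called \emph{regular} if on
each summand it agrees with some element of $\HH_R$. Composites of regular maps
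are regular, and the reduction of a regular map preserves every subrepresentation
of $P$. A power series in $\hbar$ and the $Y_j-y(\lambda)_j|_{\hbar=0}$ is regular
on $P_{R,[\lambda]}$, because the image of $R[Y]$ in the endomorphism ring of
this summand is complete.

\begin{defn}[special walls]
A wall is \emph{special} if one of its binomials vanishes at $\theta$.
There are finitely many special walls. For $\mu\in\Z^n$ and a finite set
$B\subset\Z^n$, put
\[
o(\mu)=\sum_H\ord\Phi_H,\qquad o(B)=\sum_{\mu\in B}o(\mu),
\]
where $H$ runs over the walls that do \emph{not} separate $A_\mu$ from $A_0$.
\end{defn}

\begin{lem}\label{clan}
If no special wall separates $A_\lambda$ from $A_\mu$, then
$\dim M_{[\lambda]}=\dim M_{[\mu]}$ for every subrepresentation $M$.
\end{lem}

\begin{proof}
A generic segment between the two alcoves crosses only non-special walls, so we
may assume $\mu=s_i\lambda$. Then $C_i(Y)^{\pm1}$ is regular on both summands.
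Thus $\phi_i$ gives regular maps between them in both directions, and $\phi_i^2$
is invertible.
\end{proof}

Next we single out some weights of multiplicity one. Let $p=0$, or let \eqref{W}
hold and $0\le p\le N$. Divide the indices $1,\dots,pk$ into $p$ consecutive
blocks of length $k$, and put $n_p=n-p(k-1)$, with $n_0=n$.
Fix a large integer $G$, and set $\lambda_{n+1}=0$. Let $\LL_p$ be the set of
$\lambda\in\Z^n$ such that $\lambda_i=\lambda_{i+1}$ when $i$ and $i+1$ lie in the
same block, and $\lambda_i-\lambda_{i+1}>G$ for all other $i\le n$.

\begin{lem}\label{sparse}
Let $G$ be large enough and $\lambda\in\LL_p$. Then:

(i) $[\lambda]=\{\lambda\}$;

(ii) $o(\lambda)=p$;

(iii) $E_\lambda$ lies in every subrepresentation $M$ with $\dim Z(M)<n_p$.
\end{lem}

\begin{proof}
(i) Take $G>2G_0$ and $\mu\in[\lambda]$. All $\mu_i$ are positive. If
$\mu_i+\eta_i=z(\mu)_l$, then either $l=i$, or $l$ and $i$ lie in the same block.
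Since $t^{i-l}q^{\mu_i-\lambda_i}=1$ at $\theta$, the minimality of $k$ gives
$l=i$. Hence $\mu_i=\lambda_i$.

(ii) We have $z(\lambda)=\lambda+\eta$. For large $G$, the special walls that do
not separate $A_\lambda$ from $A_0$ are those of the form $z_i-z_l=m$ with $i$
and $l$ in one block. Their binomials are $1-t^jq^m$ with $0\le j\le k$. Such a
binomial vanishes only for $(j,m)=(k,r)$. This happens exactly once for each
block, namely in the numerator for $l-i=k-1$ and $m=r$.

(iii) Suppose $E_\lambda\notin M$. By the proof of (ii), no special wall separates
two of the alcoves $A_\mu$ with $\mu\in\LL_p$. By (i) and Lemma \ref{clan}, none
of these $E_\mu$ lies in $M$. They have distinct weights, so they are linearly
independent modulo $M$. The number of them in $P_{\le D}$ grows like $D^{n_p}$.
But the image of $P_{\le D}$ in the commutative algebra $P/M$ has dimension
$O(D^{\dim Z(M)})$. This is a contradiction.
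\end{proof}

\subsection{The Jantzen filtration}

\begin{thm}[sum formula]\label{jantzen}
There are subrepresentations $0=F_{-1}\subset F_0\subset F_1\subset\cdots$ with
union $P$ and with the following properties.

(i) $F_0$ is the unique irreducible subrepresentation.

(ii) Each $F_j/F_{j-1}$ has a non-degenerate symmetric bilinear form for which
$T_0',\dots,T_n'$ and $Y_1,\dots,Y_n$ are self-adjoint.

(iii) For every class $B$, we have $\sum_{j\ge0}\dim(P/F_j)_B=o(B)$.

(iv) If $[\lambda]=\{\lambda\}$, then
$E_\lambda\in F_{o(\lambda)}\setminus F_{o(\lambda)-1}$.

In particular $o(B)\ge0$, and $P$ is irreducible if and only if $o(B)=0$ for every
class $B$.
\end{thm}

\begin{proof}
Fix $\Lambda\in\LL_0$. By Lemma \ref{sparse}, every non-zero subrepresentation of
$P$ contains $E_\Lambda$. Rescale the form of Proposition \ref{form} so that
$(E_\Lambda,E_\Lambda)=1$. Every special wall separates $A_\Lambda$ from $A_0$, so
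\begin{equation}\label{ordnorm}
\ord(E_\mu,E_\mu)=-o(\mu)\qquad(\mu\in\Z^n).
\end{equation}
Put $Q=\HH_RE_\Lambda\subset P_R$ and $P^\#=\{f\in P_K:(f,P_R)\subset R\}$.
Both are direct sums over the classes. We claim that $Q=P^\#$.

We have $P_{R,[\Lambda]}=RE_\Lambda$, and the algebra $\HH_R$ is closed under
adjoints. Hence $Q\subset P^\#$. Suppose that $Q_B\ne P^\#_B$ for some $B$.
By Nakayama's lemma, some non-zero linear functional on $P^\#_B/\hbar P^\#_B$
vanishes on $Q_B$. The lattices $P^\#_B$ and $P_{R,B}$ are dual, so there is
$f\in P_{R,B}\setminus\hbar P_R$ with $(f,Q)\subset\hbar R$. Then
$(\HH_Rf,E_\Lambda)\subset\hbar R$. Thus the reduction of $f$ generates a non-zero
subrepresentation that does not contain $E_\Lambda$, which is impossible.
This proves the claim.

Choose an orthogonal $R$-basis $\{f_i\}$ of $P_{R,B}$, and put
$\delta_i=-\ord(f_i,f_i)$. Then $Q_B=P_B^\#=\bigoplus_i\hbar^{\delta_i}Rf_i$.
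Since $Q\subset P_R$, all $\delta_i$ are non-negative. Computing the Gram
determinant in the unitriangular basis of \S\ref{sec:weights} and using
\eqref{ordnorm}, we find $\sum_i\delta_i=o(B)$.

For $j\ge0$, let $F_j$ be the image of $P_R\cap\hbar^{-j}Q$ in $P$. It is a
subrepresentation, and $(F_j)_B$ has as a basis the reductions of the $f_i$ with
$\delta_i\le j$. This gives (iii) and (iv). The form $\hbar^j(\ ,\ )$ on
$P_R\cap\hbar^{-j}Q$ induces a form on $F_j$ with radical $F_{j-1}$, which gives
(ii). Finally $F_0$ is generated by $E_\Lambda$, which gives (i).
\end{proof}

\subsection{Reduction to exclusive specializations}

Identify Laurent monomials in $q,t,a,b,c,d$ with elements of $\Z^6$. Let
$\Gamma(\theta)\subset\Z^6$ be the group of monomials equal to $1$ at $\theta$.
This group determines the classes, the special walls and the function $o$.

Let $\fl\subset\mathbb{Q}^6$ be a line containing a non-zero element of
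$\Gamma(\theta)$. Choose a point $\theta_\fl$ with
\[
\Gamma(\theta_\fl)=\Gamma(\theta)\cap\fl.
\]
Such a point exists: multiply the values of $q,t,a,b,c,d$ by a very general
element of the subtorus on which all monomials in $\fl$ are trivial.
At $\theta_\fl$, again $q$ is not a root of unity. We write $o_\fl$ for the
function $o$ at $\theta_\fl$.

\begin{prop}[reduction]\label{reduce}
For every class $B$ at $\theta$, we have $o(B)=\sum_\fl o_\fl(B)$ and
$o_\fl(B)\ge0$. For a given $\fl$, the numbers $o_\fl(B)$ vanish for all $B$ if
and only if $P^{\theta_\fl}$ is irreducible. Consequently $P^\theta$ is
irreducible if and only if every $P^{\theta_\fl}$ is irreducible.
\end{prop}

\begin{proof}
Each binomial $1-u$ that vanishes at $\theta$ vanishes at exactly one
$\theta_\fl$, namely for the line through $u$. Hence
$o(\mu)=\sum_\fl o_\fl(\mu)$. A class at $\theta$ is a union of classes at
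$\theta_\fl$. Now apply Theorem \ref{jantzen} at $\theta$ and at each $\theta_\fl$.
\end{proof}

\section{Polynomial representations for specialized parameters}

The binomials in \eqref{table} are of three kinds: $1-\pi t^jq^m$, $1-t^jq^m$,
and those given by \eqref{B}. We treat the first two kinds in \S\ref{sec:pi} and
\S\ref{sec:tq}, and then return to arbitrary parameters.

\subsection{The exclusive case $\pi t^jq^m=1$}\label{sec:pi}

Irreducibility in this case is due to Kasatani \cite[Theorem 1.1 (iii-2)]{Ka}.
We give a short proof under a weaker hypothesis.

\begin{prop}\label{picase}
Suppose that $q$ and $t$ are multiplicatively independent, and that
$a^{\pm1},b^{\pm1},c^{\pm1},d^{\pm1}$ lie in eight distinct cosets of
$q^\Z t^\Z$. Then $P$ is irreducible.
\end{prop}

The proof uses the following lemma, which holds for any $\theta$.

\begin{lem}\label{move}
Let $M$ be a subrepresentation and $x\in Z(M)$. If the numerator of $\gamma_i$ is
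non-zero at $x$, then $s_ix\in Z(M)$.
\end{lem}

\begin{proof}
If the denominator of $\gamma_i$ vanishes at $x$, then $s_ix=x$. Otherwise,
evaluate $\gamma_i(s_if-f)\in M$ at $x$ for each $f\in M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{picase}]
Take a homomorphism $\C^\times\to\R$ with $q\mapsto0$ and $t\mapsto1$. By adding
suitable constants on the eight cosets, we obtain a function $h$ with
\[
h(u^{-1})=-h(u),\qquad h(qu)=h(u),\qquad h(tu)=h(u)+1,
\]
and $h(a)=h(b)=h(c)=h(d)=1$. Apply $h$ coordinatewise to points of the torus.

Let $W$ act on $\R^n$ with $s_0$ acting by $v_1\mapsto1-v_1$, and let $\bar w$ be
the linear part of $w$. Then $h(wx)=\bar wh(x)$. The inward normals of the
fundamental alcove $\frac12>v_1>\dots>v_n>0$ are $\alpha_0=-\epsilon_1$,
$\alpha_i=\epsilon_i-\epsilon_{i+1}$ and $\alpha_n=\epsilon_n$. If the numerator
of $\gamma_i$ vanishes at a point $x'$, then $\langle\alpha_i,h(x')\rangle=-1$.

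Let $M\ne P$ be a subrepresentation, and take $x\in Z(M)$. Consider the open cone
of all $\mu\in\R^n$ such that $\langle\alpha,\mu\rangle<0$ for every root
$\alpha\in\{\pm\epsilon_i,\pm\epsilon_i\pm\epsilon_l\}$ with
$\langle\alpha,h(x)\rangle<0$. This cone contains $h(x)$, so it is non-empty.

Take $\mu\in\Z^n$ in the cone, and a generic point $v$ of the fundamental alcove.
The segment from $v$ to $v-\mu$ gives a word for the translation by $\mu$.
If $w$ is the product of the reflections already applied and $s_i$ is the next
one, then $\langle\bar w^{-1}\alpha_i,\mu\rangle>0$. Hence
$\langle\alpha_i,h(wx)\rangle\ge0$, and Lemma \ref{move} applies at every step.
Thus $(q^{\mu_1}x_1,\dots,q^{\mu_n}x_n)\in Z(M)$. These points are Zariski dense,
so $M=0$.
\end{proof}

\subsection{The exclusive case $t^kq^r=1$}\label{sec:tq}

The goal of this subsection is the following bound.

\begin{prop}\label{length}
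Suppose that $\Gamma(\theta)$ is generated by $t^kq^r$, where $1\le k\le n$ and
$r\ge1$. If $k=1$, then $P$ is irreducible. If $k\ge2$, then $P$ has length at
most $\lfloor n/k\rfloor+1$.
\end{prop}

Let $\mathbf{H}_\kappa$ be the rational Cherednik algebra of $\mathfrak S_n$.
It acts on polynomials in $v_1,\dots,v_n$, and it is generated by
$\mathfrak S_n$, the $v_i$ and the Dunkl operators
\[
\nabla_i=\frac{\partial}{\partial v_i}-\kappa\sum_{l\ne i}\frac{1}{v_i-v_l}(1-s_{il}).
\]
We use two known results about its polynomial representation.

\begin{thm}[\cite{DJO}; {\cite[\S5.2]{ES}}]\label{rational}
The $\mathbf{H}_1$-module $\C[v_1,\dots,v_n]$ is irreducible. For $2\le k\le n$,
the $\mathbf{H}_{1/k}$-module $\C[v_1,\dots,v_n]$ has length
$\lfloor n/k\rfloor+1$.
\end{thm}

\begin{proof}[Proof of Proposition \ref{length}]
We let $\mathbf{H}_{1/k}$ act on a sum of weight spaces of $P$. Note that every
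special wall has the form $z_i-z_l=m$ or $z_i=m$ with $r\mid m$.

\smallskip
\underline{Step 1}\quad
Choose logarithms $\log t$ and $L=\log q^r$ in $R$ such that
$k\log t+L\in\hbar R$. Then $L$ is a unit. The element $\kappa=-(\log t)/L$ is
non-constant and reduces to $1/k$.

We recall the non-symmetric Jack polynomials \cite{KS}. The operators
$\xi_i=v_i\nabla_i-\kappa\sum_{l>i}s_{il}$ on $K[v]$ have a joint eigenbasis
$J_\nu$ ($\nu\in\Z_{\ge0}^n$), with eigenvalues
\[
\xi_i(\nu)=\nu_i-\kappa\cdot\#\{l:\nu_l+\eta_l<\nu_i+\eta_i\}.
\]
Normalize it by $J_\nu(1,\dots,1)=1$. Put
$(\omega f)(v)=f(v_n,v_1,\dots,v_{n-1})$, $\Theta=v_n\omega$ and
$\Theta'=\omega^{-1}\nabla_n$. Write $\nu'=(\nu_2,\dots,\nu_n,\nu_1+1)$.
The Knop--Sahi recursion and the identity $\Theta\Theta'=\xi_n$ give
\begin{gather}
(s_i-1)J_\nu=\frac{u+\kappa}{u}(J_{s_i\nu}-J_\nu),
\qquad u=\xi_i(\nu)-\xi_{i+1}(\nu),\label{jack1}\\
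\Theta J_\nu=J_{\nu'},\qquad \Theta'J_{\nu'}=\xi_n(\nu')J_\nu,\qquad
\Theta'J_\nu=0\ \text{ if }\nu_n=0.\label{jack2}
\end{gather}
The operators $s_1,\dots,s_{n-1},\Theta,\Theta'$ generate $\mathbf{H}_\kappa$.

\smallskip
\underline{Step 2}\quad
The set $\Omega=r\Z_{\ge0}^n$ consists of those $\lambda$ for which all
$y(\lambda)_i$ lie in $a^*t^\Z$ at $\theta$. Hence it is a union of classes.
Put $P_R^+=\bigoplus_{B\subset\Omega}P_{R,B}$, and identify $K\otimes P_R^+$ with
$K[v]$ by $\EE_{r\nu}=J_\nu$. We show that $\mathbf{H}_\kappa$ acts on $P_R^+$ by
regular maps.

We have $y(r\nu)_i=a^*e^{L\xi_i(\nu)}$. At $\hbar=0$, the number $\xi_i(\nu)$ lies
in $\frac1k\Z$, and the map $u\mapsto e^{Lu}=t^{-ku}$ is injective on $\frac1k\Z$.
So on each summand $\xi_i$ is a branch of $L^{-1}\log(Y_i/a^*)$, and it is regular.

Comparing \eqref{jack1} with Proposition \ref{int} (ii), we get
\[
s_i-1=T_i'\,g(\xi_i-\xi_{i+1}),\qquad
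g(u)=t^{1/2}\,\frac{u+\kappa}{1-e^{-L(u+\kappa)}}\cdot\frac{1-e^{-Lu}}{u}.
\]
The function $g$ is holomorphic in $(u,\hbar)$ near each point of
$\frac1k\Z\times\{0\}$. Hence $s_i$ is regular.

Put $\varpi=s_n\cdots s_1s_0$. It sends $\lambda$ to
$(\lambda_2,\dots,\lambda_n,\lambda_1+1)$. So the word
$\varpi(s_1\cdots s_{n-1}\varpi)^{r-1}$ takes $r\nu$ to $r\nu'$ by moving a single
entry. This entry passes the others only while it is negative or not divisible
by $r$. The walls crossed are therefore of the following kinds:
\begin{itemize}
\item walls in the second or fourth row of \eqref{table};
\item walls $z_i-z_l=m$ with $r\nmid m$;
\item walls $z_i=m$ with $m=r\nu_1+1,\dots,r\nu_1+r$.
\end{itemize}
Only the last step, which is $s_n$, can cross a special wall.

By Proposition \ref{int} (ii) and \eqref{jack2}, $\Theta$ is the product of the
operators $\phi_iC_i(Y)^{-1}$ along this word. At a non-special wall such an
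operator is regular in both directions. At the last step we have
$Y_n^{-1}=t^jq^ma^*$. The binomials of $C_n$ are then $1-\pi t^jq^m$,
$1-abt^jq^m$ and $1-\pi t^{2j}q^{2m}$, and none of them vanishes at $\theta$.
Hence $\Theta$ is regular.

On $P_R^+$, the operator $C_n(Y)$ is the product of $1-e^{-L\xi_n}$ and a regular
operator with regular inverse. Hence $\phi_n\cdot\bigl(\xi_n/C_n(Y)\bigr)$ is
regular. It sends $J_\nu$ to $\xi_n(\nu)\EE_{s_n(r\nu)}$, which is zero if
$\nu_n=0$. Composing it with the remaining steps in reverse order, we obtain
$\Theta'$. So $\Theta'$ is regular too.

\smallskip
\underline{Step 3}\quad
By Step 2, the reduction $P^+$ of $P_R^+$ is an $\mathbf{H}_{1/k}$-module. For
every subrepresentation $M\subset P$, the space $M^+=M\cap P^+$ is a submodule.

The Euler element $\sum_i\xi_i$ acts on polynomials of degree $D$ by
$D-\kappa\binom n2$. The lattice $P_R^+$ is graded, since the degree $|\nu|$ is
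constant on classes. So $P^+$ and $\C[v]$ have the same Euler eigenvalues, and
their eigenspaces are isomorphic finite-dimensional $\mathfrak S_n$-modules.
Every irreducible subquotient of either module is one of the finitely many
irreducible lowest weight modules, whose graded characters are linearly
independent \cite{GGOR}. Hence $P^+$ and $\C[v]$ have the same composition factors.

It remains to show that $M_1\subsetneq M_2$ implies $M_1^+\ne M_2^+$.
By Lemma \ref{clan}, it suffices to join any alcove to some $A_\lambda$ with
$\lambda\in\Omega$ without crossing a special wall. Write a generic point of the
alcove as $z_l=r\nu_l+\zeta_l$, with $\nu_l\in\Z_{\ge0}$ and $0<\zeta_l<r$.
Replace the $\zeta_l$ by $\eta_1,\dots,\eta_n$, placed in the same relative order.
The new point is on the same side of every hyperplane $z_i-z_l\in r\Z$ or
$z_i\in r\Z$. It equals $z(\lambda)$ for a permutation $\lambda$ of $r\nu$.

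Thus the length of $P$ is at most that of $\C[v]$, and Theorem \ref{rational}
applies.
\end{proof}

\subsection{Irreducibility for arbitrary parameters}

\begin{lem}\label{lines}
The representation $P^{\theta_\fl}$ is reducible if and only if $\fl$ is spanned
by a relation of the form \eqref{W} or \eqref{B} that holds at $\theta$.
\end{lem}

\begin{proof}
If no binomial of \eqref{table} vanishes at $\theta_\fl$, then $o_\fl=0$ and
$P^{\theta_\fl}$ is irreducible. The relations \eqref{W} and \eqref{B} all occur
among the binomials. So we may assume that some binomial $1-u$ vanishes at
$\theta_\fl$.

If $u=\pi t^jq^m$, then every element of $\Gamma(\theta_\fl)$ has equal exponents
of $a,b,c,d$, and these are non-zero unless the element is trivial.
By Proposition \ref{picase}, $P^{\theta_\fl}$ is irreducible.

Let $u=t^jq^m$, so that $1\le j\le n$ and $m\ge1$. Let $k$ be the least positive
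integer with $t^k\in q^\Z$, and write $t^kq^r=1$. This monomial generates
$\Gamma(\theta_\fl)$, and $u$ is a positive power of it. Hence $k\le n$ and
$r\ge1$. If $k=1$, then $P^{\theta_\fl}$ is irreducible by Proposition
\ref{length}. If $k\ge2$, then \eqref{W} holds. Lemma \ref{sparse} gives a class
$\{\lambda\}$ with $o_\fl(\lambda)=1$, so $P^{\theta_\fl}$ is reducible.

Otherwise $u=1$ is a relation \eqref{B}. Then $1-u$ is the only binomial vanishing
at $\theta_\fl$, and it occurs once, in a numerator. So $o_\fl(\mu)\ge0$ for all
$\mu$, and $o_\fl(0)=1$. Hence $P^{\theta_\fl}$ is reducible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
If $q$ is not a root of unity, combine Proposition \ref{reduce} and Lemma
\ref{lines}. If $q^m=1$ with $m\ge1$, then $\sum_i(x_i^m+x_i^{-m})$ is
$W$-invariant. The ideal it generates is a proper non-zero subrepresentation.
\end{proof}

\subsection{The case $t^kq^r=1$ with arbitrary $a,b,c,d$}\label{sec:wheel}

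Throughout this subsection \eqref{W} holds. We first restate
\cite[Definition 4.11]{Ka}. Define $x_u$ for all $u\in\Z$ by
\[
x_{2n+1-u}=x_u^{-1},\qquad x_{u+2n}=q^{-1}x_u.
\]
Each $x_u$ involves exactly one of the variables $x_1,\dots,x_n$.

\begin{defn}[$p$-wheel condition]\label{wheel}
A \emph{wheel} is a sequence of integers $u_1<\dots<u_k<u_{k+1}=u_1+2nr$ such that
$x_{u_1},\dots,x_{u_k}$ involve $k$ different variables. It imposes the equations
$x_{u_{j+1}}=tx_{u_j}$ for $1\le j\le k$. Let $Z_p\subset(\C^\times)^n$ be the
union of the subvarieties defined by $p$ wheels in disjoint sets of variables.
Let $I_p$ be the ideal of $Z_p$.
\end{defn}

The last equation of a wheel follows from the others. So for $0\le p\le N$ the
set $Z_p$ has finitely many components, each isomorphic to $(\C^\times)^{n_p}$,
and $Z_{N+1}=\emptyset$. The ideals $I_p$ form a strictly increasing chain and
depend only on $q$ and $t$. The following lemma refines
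\cite[Proposition 4.13]{Ka}.

\begin{lem}\label{closed}
Call a union $Z'$ of components of $Z_p$ \emph{stable} if $s_iZ\subset Z'$
whenever $Z$ is a component of $Z'$ on which $\gamma_i$ does not vanish
identically. Then:

(i) stability does not depend on $a,b,c,d$;

(ii) $Z_p$ is stable;

(iii) the ideal $I(Z')$ of a stable set is a subrepresentation.
\end{lem}

\begin{proof}
Let $Z$ be a component. No $x_i$ is constant on $Z$. Hence the numerators and
denominators of $\gamma_0$ and $\gamma_n$ are not identically zero on $Z$.
Only these two coefficients involve $a,b,c,d$, so (i) follows.

If $x_i/x_{i+1}$ is constant on $Z$, then it lies in $t^jq^\Z$ with $0<|j|<k$, and
so it differs from $1$. Thus no denominator of any $\gamma_i$ vanishes identically
on $Z$. We obtain (iii) by evaluating $\gamma_i(s_if-f)$ at a general point of $Z$.

The reflection $s_i$ exchanges $x_u$ and $x_{u+1}$ for $u\equiv\pm i\pmod{2n}$,
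and it fixes the other $x_u$. So it takes a wheel to a wheel, unless it exchanges
some $u_j$ and $u_{j+1}$. This cannot happen for $i=0$ or $n$, since $x_{u_j}$ and
$x_{u_{j+1}}$ involve different variables. For $0<i<n$ it forces $x_{i+1}=tx_i$,
and hence $\gamma_i=0$, on $Z$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Let $\fl$ be the line through $t^kq^r$. We take for $\theta'=\theta_\fl$ a point
with the same $q^{1/2}$ and $t^{1/2}$ as $\theta$, and with the other four
parameters very general. Then $\Gamma(\theta')$ is generated by $t^kq^r$.
Choose $G$ large enough for both $\theta$ and $\theta'$, and fix
$\Lambda_p\in\LL_p$ for $0\le p\le N$. At both points, Lemma \ref{sparse} and
Theorem \ref{jantzen} (iv) give
\begin{equation}\label{levels}
E_{\Lambda_p}\in I_{p+1},\qquad E_{\Lambda_p}\in F_p\setminus F_{p-1}.
\end{equation}

\smallskip
\underline{Step 1}\quad
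We work at $\theta'$. By Proposition \ref{length}, the length of $P$ is at most
$N+1$. Hence the strict chains $I_0\subsetneq\dots\subsetneq I_{N+1}$ and
$F_{-1}\subsetneq\dots\subsetneq F_N$ are both composition series of $P$.
In particular $F_p$ is generated by $E_{\Lambda_0},\dots,E_{\Lambda_p}$, so
$F_p\subset I_{p+1}$. Comparing lengths, we get $F_p=I_{p+1}$. Therefore
\begin{equation}\label{key}
E_{\Lambda_p}\notin I_p\quad(0\le p\le N),\qquad
\sum_{p=1}^N\dim(P/I_p)_B=o_\fl(B)
\end{equation}
for every class $B$ at $\theta'$.

\smallskip
\underline{Step 2}\quad
We show that \eqref{key} also holds at $\theta$, for the classes at $\theta$.
Keep $q^{1/2}$ and $t^{1/2}$ fixed, and let the other four parameters vary.
The space $P_{\le D}/(P_{\le D}\cap I_p)$ does not depend on them. The $Y_j$ act
on it by matrices whose entries are Laurent polynomials in these parameters.

For indeterminates $\zeta_j$, the characteristic polynomial of $\sum_j\zeta_jY_j$
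on this space divides $\prod_\mu\bigl(u-\sum_j\zeta_jy(\mu)_j\bigr)$, where
$\max|\mu_i|\le D$. By unique factorization it is a product of some of these
linear factors. Two factors are equal exactly when the corresponding $\mu$ are
equivalent at $\theta'$. Take $D$ large, and evaluate at $\theta$ and at $\theta'$.
We find that $\dim(P/I_p)_B$ at $\theta$ is the sum of the dimensions
$\dim(P/I_p)_{B'}$ at $\theta'$ over the classes $B'\subset B$.
This gives both statements in \eqref{key}.

\smallskip
\underline{Step 3}\quad
We show that for $0\le p\le N$ and any subrepresentation $M$ at $\theta$,
\begin{equation}\label{contain}
M\not\subset I_p\quad\Longrightarrow\quad E_{\Lambda_p}\in M.
\end{equation}
Let $Z'$ be the union of the components of $Z_p$ contained in $Z(M)$. It differs
from $Z_p$, and it is stable by Lemma \ref{move}. By Lemma \ref{closed}, $I(Z')$
is a subrepresentation at $\theta'$ as well.

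Suppose that $Z'\ne\emptyset$. Then both $P/I(Z')$ and $I(Z')/I_p$ have support of
dimension $n_p$. But the composition factors of $P/I_p$ at $\theta'$ are the
$I_{j+1}/I_j$ with $j\ge p$, and $I_{j+1}/I_j$ is supported in $Z_j$. So at most
one of them has support of dimension $n_p$. This is a contradiction.

Hence $\dim Z(M+I_p)<n_p$, and $E_{\Lambda_p}\in M+I_p$ by Lemma \ref{sparse}.
The weight space $\C E_{\Lambda_p}$ meets $I_p$ trivially by Step 2. Therefore
$E_{\Lambda_p}\in M$.

\smallskip
\underline{Step 4}\quad
From now on we work at $\theta$. Put $I_p=P$ for $p>N$. By \eqref{levels} and
\eqref{contain}, we have $F_j\subset I_{j+1}$ for all $j\ge0$. Compare \eqref{key}
with the sum formula. It shows that all these inclusions are equalities if and
only if $o(B)=o_\fl(B)$ for every class $B$. There is only one relation of the
form \eqref{W} at $\theta$. So Proposition \ref{reduce} and Lemma \ref{lines} give
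\begin{equation}\label{iff}
F_j=I_{j+1}\ \text{ for all }j\ge0
\quad\Longleftrightarrow\quad\text{\eqref{B} fails.}
\end{equation}

Suppose that every subrepresentation is one of the $I_p$. For $j\le N$ we have
$F_j\not\subset I_j$, by \eqref{levels} and \eqref{key}. Hence $F_j=I_{j+1}$ for
all $j$, and \eqref{B} fails.

Conversely, suppose that \eqref{B} fails. By \eqref{iff}, the quotient
$I_{p+1}/I_p$ carries the non-degenerate form of Theorem \ref{jantzen} (ii).
Its weight spaces are finite-dimensional and mutually orthogonal, so
$E_{\Lambda_p}$ has non-zero norm. By \eqref{contain}, every non-zero
subrepresentation $V\subset I_{p+1}/I_p$ contains $E_{\Lambda_p}$. The
subrepresentation $V^\perp$ does not contain it, so $V^\perp=0$.
Thus $V=I_{p+1}/I_p$, and this quotient is irreducible.

Finally let $M\ne0$ be a subrepresentation, and take $p$ with $M\subset I_{p+1}$
and $M\not\subset I_p$. For each $j\le p$ we have $E_{\Lambda_j}\in M$ by
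\eqref{contain}, and $E_{\Lambda_j}$ generates $I_{j+1}/I_j$. Hence $M=I_{p+1}$.
This applies in particular to the subrepresentation generated by $E_{\Lambda_p}$.
\end{proof}

\subsection{$Y$-semisimplicity}

In this subsection $q$ may be a root of unity. Call a wall $H$ \emph{singular} if
the denominator of $\Phi_H$ vanishes at $\theta$ and the numerator does not.

\begin{prop}\label{ss}
$P$ is $Y$-semisimple if and only if no wall is singular.
\end{prop}

\begin{proof}
Let $H$ be the wall between $A_\lambda$ and $A_\mu$, where $\mu=s_i\lambda$ and
$A_\lambda$ is on the side of $A_0$. If the denominator of $\Phi_H$ vanishes at
$\theta$, then $y(\lambda)=y(\mu)$ there. In that case the numerator of $\Phi_H$
vanishes at $\theta$ if and only if the numerator of $C_i(y(\lambda))$ does.

Suppose that no wall is singular. The denominator of $C_i(y(\lambda))$ has order
at most $1$, so $C_i(y(\lambda))\in R$. Since
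$E_\mu\doteq\bigl(T_i'+C_i(y(\lambda))\bigr)E_\lambda$, induction along a minimal
gallery shows that every $E_\mu$ lies in $P_R$. Their reductions form an
eigenbasis of $P$.

Suppose that $H$ is singular. Let $y$ be the value of $y(\lambda)$ at $\theta$, so
that $s_iy=y$. By triangularity, $P$ contains an eigenvector $v$ of weight $y$.
Put $f(Y)=Y_{\max(i,1)}$. Proposition \ref{int} (i) gives
\[
f(s_iY)\,T_i'-T_i'\,f(Y)=C_i(Y)\bigl(f(Y)-f(s_iY)\bigr).
\]
The right hand side is a monomial times the numerator of $C_i$, and it does not
vanish at $y$. Hence the operator $f(s_iY)-f(y)$ sends $T_i'v$ to a non-zero
multiple of $v$, and it kills $v$. So it is not diagonalizable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
We read off the singular walls from \eqref{table}. At $u=1$, the numerator of
$\psi(u)$ is non-zero exactly when $t\ne1$. This gives the first two conditions.

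For the last two rows put $u=t^jq^m$. If $\pi u^2=1$, then $\pi u=u^{-1}$ and
$cdq^{-1}u=(abu)^{-1}$. So the numerator in the third row vanishes exactly when
$u=1$ or $abu=1$. If $\pi qu^2=1$, then $bdu=(acu)^{-1}$ and $bcu=(adu)^{-1}$.
So the numerator in the fourth row vanishes exactly when $acu=1$ or $adu=1$.
Now apply Proposition \ref{ss}.
\end{proof}

\end{document}
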